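\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\def\F{{\cal F}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\Pp{{\mathbb P}}
\def\Ee{{\mathbb E}}
\def\d{{\rm d}}
\def\br{{\mathbf r}}
\def\be{{\mathbf e}}
\def\mm{{\mathfrak m}}
\def\eps{\varepsilon}

\title{Zero-One Law and Sharp Laws of the Iterated Logarithm for Markov Martingales of Pure-Jump Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We study driftless Markov processes of pure-jump type whose jumping kernels are measurable, non-degenerate and of bounded second moment. By a large scale estimate of Krylov--Safonov type, we show that a local coupling condition makes the tail $\sigma$-field trivial. Consequently, the constant in the law of the iterated logarithm is non-random, and it is determined by an integral test. This settles a question of Shiozawa and Wang; without the local condition the answer is negative. We also replace their hypotheses for the martingale property and for the law of the iterated logarithm by an optimal growth condition and an optimal tail condition, respectively.
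\end{abstract}

\allowdisplaybreaks

\section{Introduction}

A centered L\'evy process with finite second moment is a martingale and obeys Khintchine's law of the iterated logarithm (LIL) with a non-random constant. Shiozawa and Wang \cite{SW} extended much of this to driftless Markov processes $X$ on $\R^d$ with a state dependent jumping kernel $N(x,\d z)$. They proved that $X$ is a martingale if the second moments of $N(x,\cdot)$ are bounded. Suppose in addition that the covariance matrices of $N(x,\cdot)$ are uniformly elliptic, and that $\nu_1\le N(x,\cdot)\le\nu_2$ for two fixed non-trivial measures with finite second moment. Then, by \cite[Theorems 2.6 and 3.3]{SW},
$$\limsup_{t\to\infty}\frac{|X_t|}{\sqrt{2t\log\log t}}$$
lies between two positive constants. In \cite[Remark 2.7]{SW} the following question is left open: {\it does $X$ satisfy the zero-one law, and is this upper limit non-random}?

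In this paper we answer this question and determine how far the hypotheses of \cite{SW} can be relaxed. Our main results are Theorems \ref{thm:01} and \ref{thm:const}. They require bounded second moments, ellipticity of the jumps of bounded size, and a local coupling condition. The last one holds, for instance, if $N(x,\cdot)\ge\nu_1$ and $\nu_1$ is not purely singular. No dominating measure, no uniform integrability and no regularity in $x$ is needed. We prove that the transition probabilities from different points merge in total variation at a polynomial rate, that the tail $\sigma$-field is trivial, and that the upper limit above is almost surely equal to
$$c_0=\sup\left\{c>0:\int^\infty\Pp_x\left(c<\frac{|X_t|}{\sqrt{2t\log\log t}}<2c\right)\frac{\d t}{t}=\infty\right\}\in(0,\infty].$$
This covers all the Hunt processes for which the LIL is proved in \cite[Section 3]{SW}, and all the examples in \cite{SW}. The local condition cannot be omitted: there is a Feller process which meets every hypothesis of \cite[Theorem 2.6]{SW} and has a random upper limit.

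We further show that the conclusions of \cite[Theorem 2.6]{SW} persist, with a truncated quadratic variation in general, if the two-sided bound on $N(x,\cdot)$ is replaced by the above ellipticity and
\begin{equation}\label{eq:T}
\int^\infty\frac{r}{\log\log r}\,\sup_xN(x,\{|z|>r\})\,\d r<\infty.
\end{equation}
No weaker bound on the tails suffices, even for Feller processes that are symmetric (when $d\ge2$). In particular, bounded second moments do not imply the LIL. On the other hand, they are necessary for the LIL if the measures $N(x,\cdot)$ are uniformly comparable. For the martingale property they may grow like $o(|x|^2\log|x|)$, but not like $O(|x|^2\log|x|)$.

Let us compare these results with earlier work. Zero-one laws and LILs with non-random constants were derived from heat kernel estimates for symmetric jump processes in \cite{KKW,BKKL}. Cho, Kim and Lee \cite{CKL} removed the symmetry, and their integral test reduces to \eqref{eq:T} in the diffusive case. They assume, however, a near diagonal lower bound for the Dirichlet heat kernels and a scaling condition on the tail bound, and they do not identify the constant. We assume no heat kernel estimate. In discrete time, the analogue of \eqref{eq:T} and its sharpness were found by Zhang \cite{Z} in the framework of sub-linear expectations; see \cite{ZS} for a self-normalized form and for random limits in that framework. Theorem \ref{thm:lil} below is a continuous time counterpart of those results, and uses the same type of truncation. The formula for $c_0$ is modelled on Kesten's criterion \cite{Ke} for the limit points of a random walk. For L\'evy processes, the coupling property was studied in \cite{ScW}.

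Our main tool is a large scale version of the theorem of Krylov and Safonov \cite{KS}. Such estimates are known for chains with bounded steps \cite{La,KT,ABP}, and at small scales for jump processes with a uniformly elliptic diffusion part \cite{CM}. In our setting the jumps have no moment beyond the second, so they need not disappear under the diffusive scaling. We adapt to this situation the method of touching paraboloids and the covering argument of Savin \cite{Sa}; see \cite{Wa} for parabolic equations.

Section \ref{sec:2} deals with the martingale property and the zero-one law. Section \ref{sec:3} contains the LIL, the optimality of its hypotheses, and examples.

We write $c$ and $C$ for positive constants whose values may change. The open ball with center $x$ and radius $r$ is $B(x,r)$, the coordinate vectors are $\be_1,\dots,\be_d$, and $\br$ always denotes a unit vector. For probability measures we put $\|\mu-\mu'\|=\sup_A|\mu(A)-\mu'(A)|$.

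\section{Martingale nature and zero-one law}\label{sec:2}
\subsection{Preliminaries}

Let $E\subset\R^d$ be a Borel set. Let $X=\{(X_t)_{t\ge0},(\Pp_x)_{x\in E},(\F_t)_{t\ge0}\}$ be a time-homogeneous strong Markov process on $E$ with cemetery $\Delta$ and Borel transition function $P_t(x,\d y)$. The filtration is complete and right continuous, and the paths are c\`adl\`ag in the one-point compactification $\R^d\cup\{\Delta\}$. All functions vanish at $\Delta$. The next assumption is in force throughout the paper.

\begin{assum}\label{as:gen}
There is a Borel kernel $N(x,\d z)$ from $E$ to $\R^d\setminus\{0\}$ such that $\int(|z|^2\wedge|z|)\,N(x,\d z)$ is bounded on bounded sets, and such that, with
$$Lu(x)=\int\big(u(x+z)-u(x)-\langle\nabla u(x),z\rangle\big)\,N(x,\d z),$$
the process $u(X_t)-\int_0^tLu(X_s)\,\d s$ is a $\Pp_x$-martingale for all $u\in C_c^\infty(\R^d)$ and $x\in E$.
\end{assum}

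The Feller processes of \cite[Theorem 2.2]{SW} satisfy this with $E=\R^d$. So do the Hunt processes of \cite[Section 3]{SW}, with $E$ the complement of a properly exceptional set, by \cite[Lemma 3.2]{SW}.

If $X$ is conservative, then by localization and \cite[Theorem II.2.42 and Corollary II.2.38]{JS}, its jump measure $\mu^X$ has the compensator $\nu^X(\d t,\d z)=N(X_t,\d z)\,\d t$, and
\begin{equation}\label{eq:rep}
X_t=X_0+\int_0^t\!\!\int z\,(\mu^X-\nu^X)(\d s,\d z)
\end{equation}
is a purely discontinuous local martingale. We set $X^\br_t=\langle\br,X_t\rangle$. By the \emph{part of $X^\br$ due to the jumps in} a set of pairs $(s,z)$, we mean the integral of $\langle\br,z\rangle$ over this set against $\mu^X-\nu^X$.

We will use the Bennett--Freedman inequality. If $Y$ is a martingale with $Y_0=0$, $|\Delta Y|\le y$ and $\langle Y\rangle_\infty\le v$ for constants $y,v>0$, then
\begin{equation}\label{eq:ben}
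\Pp\Big(\sup_t|Y_t|\ge uy\,\Big|\,\F_0\Big)\le2\Big(\frac{ev}{uy^2}\Big)^u,\quad u>0.
\end{equation}
This follows from the standard supermartingales $\exp(\pm\theta Y-y^{-2}(e^{\theta y}-1-\theta y)\langle Y\rangle)$ with $e^{\theta y}=1+uy^2/v$. We will also use L\'evy's form of the Borel--Cantelli lemma: a counting process is almost surely unbounded on the event that its compensator is unbounded.

\subsection{Martingale property}

We begin with an elementary extension of the martingale property in \cite[Theorem 2.2]{SW}. For related moment estimates, see \cite{Ku}.

\begin{thm}\label{thm:mtg}
Suppose that $F(x):=\int|z|^2N(x,\d z)$ is bounded on bounded sets and $F(x)=o(|x|^2\log|x|)$ as $|x|\to\infty$. Then $X$ is a conservative, purely discontinuous martingale, and $\Ee_x[\sup_{s\le t}|X_s|^p]<\infty$ for all $t>0$ and $p\in(0,2)$. The assertion fails if $o$ is replaced by $O$.
\end{thm}

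\begin{proof}
Let $\tau_R$ be the exit time from $B(0,R)$. Take a radially non-increasing $\chi\in C_c^\infty(\R^d)$ equal to $1$ near the origin, and let $u=1$ or $u=1+|\cdot|^2$. The functions $u_l=u\chi(\cdot/l)$, $l\ge1$, increase to $u$ and have uniformly bounded second derivatives. Hence $Lu_l\to Lu$ boundedly on $E\cap B(0,R)$, and
$$\Ee_x[u(X_{t\wedge\tau_R})]=u(x)+\Ee_x\left[\int_0^{t\wedge\tau_R}Lu(X_s)\,\d s\right].$$
The first choice of $u$ shows that $X_{t\wedge\tau_R}\ne\Delta$ a.s. For the second, $Lu=F\le\gamma_Ru$ on $E\cap B(0,R)$ with $\gamma_R=o(\log R)$. Gronwall's inequality gives
$$R^2\,\Pp_x(\tau_R\le t)\le(1+|x|^2)e^{t\gamma_R}=R^{o(1)},\quad R\to\infty.$$
This proves conservativeness and the moment bound. Thus \eqref{eq:rep} is a martingale.

For the last assertion, let $\eps>0$ and $N(x,\cdot)=\frac\eps4(\log_2|x|)^+(3\delta_x+\delta_{-3x})$. This kernel has mean zero, and $F(x)=3\eps|x|^2(\log_2|x|)^+$. Every jump doubles $|X|$, so $\log_2|X_t|$ is a birth process with linear rates and does not explode. If $|x|=2$, then $\log_2|X_t|$ is geometric with parameter $e^{-\eps t}$. Hence $\Ee_x|X_t|=\infty$ for $\eps t\ge\log2$.
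\end{proof}

\subsection{Zero-one law for tail events}

\begin{assum}\label{as:ell}
There are constants $M,K,\lambda_0\in(0,\infty)$ such that, for all $x\in E$ and all $\br$,
$$\int|z|^2N(x,\d z)\le M,\qquad\int_{\{|z|\le K\}}\langle\br,z\rangle^2N(x,\d z)\ge\lambda_0.$$
\end{assum}

This is weaker than \cite[Assumption 2.5]{SW}, since a dominating measure with finite second moment makes the contribution of $\{|z|>K\}$ uniformly small. Under Assumption \ref{as:ell}, $X$ is a martingale with $\Ee_x|X_t-x|^2\le Mt$.

\begin{thm}\label{thm:01}
Let Assumption {\rm\ref{as:ell}} hold. There is $r_*=r_*(d,M,K,\lambda_0)<\infty$ such that the following are equivalent.
\begin{itemize}
\item[{\rm(C)}] For some $t_0>0$,
$$\sup_{x,y\in E,\ |x-y|\le r_*}\|P_{t_0}(x,\cdot)-P_{t_0}(y,\cdot)\|<1.$$
\item[{\rm(H)}] For some $C>0$ and $\alpha\in(0,1]$,
$$\|P_t(x,\cdot)-P_t(y,\cdot)\|\le C\left(\frac{1+|x-y|}{\sqrt t}\right)^\alpha,\quad x,y\in E,\ t>0.$$
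\end{itemize}
If they hold and $A\in\bigcap_{t>0}\sigma(X_s:s\ge t)$, then either $\Pp_x(A)=0$ for all $x\in E$, or $\Pp_x(A)=1$ for all $x\in E$.
\end{thm}

Conditions on $N$ which imply (C) are given in Proposition \ref{prop:C}.

We first normalize the process. Let $W=\langle\br,X_1-x\rangle$, and let $S$ be the value at time $1$ of the part of $X^\br$ due to the jumps with $|z|\le K$. Under $\Pp_x$, orthogonality and H\"older's inequality give
$$\lambda_0\le\Ee_x[S^2]=\Ee_x[WS]\le\|W\|_{L^1}^{1/2}\|W\|_{L^2}^{1/2}\|S\|_{L^4}.$$
Here $\|W\|_{L^2}^2\le M$, and $\|S\|_{L^4}\le C(M,K)$ by \eqref{eq:ben}. Thus $\Ee_x[W^+]=\|W\|_{L^1}/2\ge\kappa$ for some $\kappa=\kappa(M,K,\lambda_0)>0$. Replacing $X$ by $X/\kappa$ and changing $M$, we assume in the rest of this subsection that
\begin{equation}\label{eq:norm}
\Ee_x[X_1]=x,\quad\Ee_x|X_1-x|^2\le M,\quad\Ee_x[\langle\br,X_1-x\rangle^+]\ge1
\end{equation}
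for all $x\in E$ and all $\br$. Nothing else about $X$ will be used, so the theorem also holds for discrete time Markov chains satisfying \eqref{eq:norm}.

Let $\N_0=\N\cup\{0\}$. A Borel function $u:\N_0\times E\to[0,\infty)$ is called \emph{superparabolic} if $u(n,x)\ge\Ee_x[u(n+1,X_1)]$ for all $(n,x)$. The main step is the following statement: two such functions that are small at distant points are also small at nearby points.

\begin{prop}\label{prop:meet}
There are $r_*,C_*\ge1$, depending only on $d$ and $M$, with the following property. Let $k\in\N$, $\eps>0$, and $x,x'\in E$ with $|x-x'|\le\sqrt k$. Let $u,u'$ be superparabolic with $u(0,x)\le\eps$ and $u'(0,x')\le\eps$. Then there are $n\le2k$ and $y,y'\in E$ such that
$$|y-y'|\le r_*,\quad u(n,y)\le C_*\eps,\quad u'(n,y')\le C_*\eps.$$
\end{prop}

We take this for granted for the moment and deduce the theorem.

\begin{proof}[Proof of Theorem {\rm\ref{thm:01}}]
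Clearly (H) implies (C). Assume (C), with the supremum equal to $1-\delta$. The distance in question is non-increasing in time, so we may take $t_0\in\N$.

Let $k\ge t_0$ be an integer, $|x-x'|\le\sqrt k$, and $B\subset E$ a Borel set. Put $u(n,\cdot)=P_{3k-n}(\cdot,B)$ and $u'(n,\cdot)=1-u(n,\cdot)$ for $n\le3k$, and $u=u'=0$ for $n>3k$. These functions are superparabolic. By (C), $u(n,y)+u'(n,y')\ge\delta$ whenever $n\le2k$ and $|y-y'|\le r_*$. Proposition \ref{prop:meet} therefore gives $u(0,x)+u'(0,x')\ge\delta_1:=\delta/(2C_*)$. Hence
\begin{equation}\label{eq:gap}
\|P_{3k}(x,\cdot)-P_{3k}(x',\cdot)\|\le1-\delta_1\quad\text{if }|x-x'|\le\sqrt k.
\end{equation}

For a bounded Borel function $f$, let
$$[f]_k=\sup_{x,y\in E}\frac{|f(x)-f(y)|}{1+|x-y|^2/k}.$$
Given $x,y\in E$, put $s=|x-y|^2/k$ and take a maximal coupling $(V,V')$ of $P_{3k}(x,\cdot)$ and $P_{3k}(y,\cdot)$. Then $\Pp(V\ne V')\le(1-\delta_1)(1+s)$. Indeed, this follows from \eqref{eq:gap} if $s\le1$, and from $\delta_1\le1/2$ otherwise. Since $V-x$ and $V'-y$ are centered, $\Ee|V-V'|^2\le k(s+12M)$. Fix an integer $q\ge2(1+12M)/\delta_1$. Then
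$$|P_{3k}f(x)-P_{3k}f(y)|\le[f]_{qk}\Big(\Pp(V\ne V')+\frac{s+12M}q\Big)\le\Big(1-\frac{\delta_1}2\Big)(1+s)[f]_{qk}.$$
Thus $[P_{3k}f]_k\le(1-\delta_1/2)[f]_{qk}$. Using this with $k,qk,\dots,q^{j-1}k$, we obtain $[P_tf]_k\le(1-\delta_1/2)^j$ for $0\le f\le1$ and $t\ge3kq^j$. The choice $k=t_0\vee\lceil|x-y|^2\rceil$ yields (H).

The passage to the zero-one law is standard (cf.\ \cite{KKW}). For a tail event $A$ there are Borel functions $h_t:E\to[0,1]$ with $\Pp_x(A\mid\F_t)=h_t(X_t)$ for all $x$. By (H), $\Pp_x(A)=P_th_t(x)$ does not depend on $x$. Moreover,
$$|\Pp_x(A\mid\F_s)-\Pp_x(A)|\le\int\|P_{t-s}(X_s,\cdot)-P_{t-s}(y,\cdot)\|\,P_s(x,\d y)\to0$$
as $t\to\infty$. Letting $s\to\infty$, we get ${\bf1}_A=\Pp_x(A)$ a.s.
\end{proof}

The proof of Proposition \ref{prop:meet} needs two lemmas. Put $b=M+3$.

\begin{lem}\label{lem:supp}
For $\eta\in(0,1)$ there are $n_\eta\in\N$ and $c_\eta\in(0,1)$, depending only on $\eta$ and $M$, such that
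$$\Pp_x(|X_n-y|<\eta\sqrt n)\ge c_\eta$$
for all integers $n\ge n_\eta$, $x\in E$ and $y\in\R^d$ with $|x-y|\le\sqrt n/\eta$.
\end{lem}

\begin{proof}
Let $n$ be so large that $r:=\eta\sqrt n\ge3b$. Put $v=(y-x)/n$, so that $|v|\le1/r$. Let $Z_k=(X_k-x-kv)/r$ and $h(z)=1-|z|^2$. We claim that
\begin{equation}\label{eq:barrier}
\Ee_x[h^+(Z_{k+1})^2\mid\F_k]\ge(1-4b^2/r^2)\,h^+(Z_k)^2.
\end{equation}
Condition on $\F_k$ and write $z=Z_k$ and $\xi=X_{k+1}-X_k$. We may suppose that $a:=h(z)>0$. Then
$$H:=h(Z_{k+1})-a=-\frac2r\langle z,\xi\rangle+\rho,\qquad\rho=\frac2r\langle z,v\rangle-\frac{|\xi-v|^2}{r^2}.$$
By \eqref{eq:norm}, $\Ee|\rho|\le b/r^2$. Hence $\Ee H\ge-b/r^2$ and $\Ee H^+\ge2|z|/r-b/r^2$. Since $((a+H)^+)^2\ge a^2+2aH+(H^+)^2$, the left side of \eqref{eq:barrier} is at least
$$a^2-2ab/r^2+(\Ee H^+)^2.$$
If $a\le1/(2b)$, then $|z|\ge3/4$ and $\Ee H^+\ge1/r$, so this is at least $a^2$. If $a>1/(2b)$, then $2ab\le4b^2a^2$. This proves \eqref{eq:barrier}. As $Z_0=0$, we obtain
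$$\Pp_x(|Z_n|<1)\ge(1-4b^2/r^2)^n\ge e^{-8b^2/\eta^2}.\qedhere$$
\end{proof}

Let $\mm$ be the product of the counting measure on $\Z$ and the Lebesgue measure on $\R^d$. For $\Gamma\subset\N_0\times E$, define the open set
$$\widehat\Gamma=\bigcup_{(n,x)\in\Gamma}\{n\}\times B(x,1/2)\subset\Z\times\R^d.$$

\begin{lem}\label{lem:abp}
Let $u$ be superparabolic, $\eps>0$, $u(n_0,x_0)\le\eps$ and $k\in\N$. Then
$$\Gamma=\{(n,x)\in\N_0\times E:n_0\le n<n_0+k,\ |x-x_0|\le b\sqrt k,\ u(n,x)\le b\eps\}$$
satisfies $\mm(\widehat\Gamma)\ge ck^{1+d/2}$, where $c=c(d,M)>0$.
\end{lem}

\begin{proof}
By translation and multiplication of $u$ by a constant, we may assume that $n_0=0$, $x_0=0$ and $\eps=k$. For $y\in\R^d$ set
$$w_n(y)=\inf_{x\in E}\big(u(n,x)+|x-y|^2\big)\ge0,\qquad p_{n,y}(x)=w_n(y)-|x-y|^2.$$
Then $p_{n,y}\le u(n,\cdot)$ on $E$. By \eqref{eq:norm}, for every $x\in E$,
\begin{equation}\label{eq:touch}
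0\le\Ee_x[u(n+1,X_1)-p_{n+1,y}(X_1)]\le u(n,x)+|x-y|^2+M-w_{n+1}(y).
\end{equation}
Taking the infimum over $x$ shows that $\delta_n(y):=w_n(y)+M-w_{n+1}(y)\ge0$.

Let ${\cal Y}=\{y\in3b\Z^d:|y|\le\sqrt k\}$, a set of at least $ck^{d/2}$ points. For $y\in{\cal Y}$ we have $w_0(y)\le2k$, and therefore
$$\max_{n\le k}w_n(y)\le(M+2)k,\qquad\sum_{n<k}\delta_n(y)\le(M+2)k.$$
Call a pair $(n,y)$ with $0\le n<k$ and $y\in{\cal Y}$ \emph{good} if $\delta_n(y)\le2(M+2)$. There are at least $(k/2)\#{\cal Y}$ good pairs. For each of them choose $x_{n,y}\in E$ with
$$u(n,x_{n,y})+|x_{n,y}-y|^2\le w_n(y)+1\le bk.$$
Since $1+\sqrt b\le b$, we have $(n,x_{n,y})\in\Gamma$. It now suffices to show that $|x_{n,y}-x_{n,y'}|>1$ for distinct good pairs $(n,y)$ and $(n,y')$.

Write $x=x_{n,y}$ and $x'=x_{n,y'}$, and suppose that $|x-x'|\le1$. The function $f=p_{n+1,y'}-p_{n+1,y}$ is affine with gradient $2(y'-y)$. Both paraboloids lie below $u(n+1,\cdot)$, so on $E$
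$$f^+\le u(n+1,\cdot)-p_{n+1,y},\qquad(-f)^+\le u(n+1,\cdot)-p_{n+1,y'}.$$
By \eqref{eq:touch}, both $\Ee_x[f^+(X_1)]$ and $\Ee_{x'}[(-f)^+(X_1)]$ are at most $2(M+2)+1\le2b$. As $f(x)-f(x')\ge-2|y-y'|$, one of the numbers $f(x)$ and $-f(x')$ is at least $-|y-y'|$. By symmetry we may assume that it is $f(x)$. The last inequality in \eqref{eq:norm} then gives
$$2b\ge\Ee_x[f^+(X_1)]\ge2\Ee_x[\langle y'-y,X_1-x\rangle^+]-|y-y'|\ge|y-y'|\ge3b,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{prop:meet}}]
Equip $\Z\times\R^d$ with the metric $|n-n'|^{1/2}\vee|z-z'|$, and denote its balls by ${\bf B}(p,\rho)$. For $\rho\ge1$ we have $\mm({\bf B}(p,\rho))\le C\rho^{d+2}$. Put
$$o=\frac{x+x'}2,\quad Q=\{k,\dots,2k\}\times B(o,\sqrt k/2),\quad\gamma=\frac b{c_{1/8}},\quad l_*=(2n_{1/8})\vee(8b)^2,$$
and $U_j=\{u\le\gamma^j\eps\}\subset\N_0\times E$ for $j\ge0$.

For $p=(n,z)\in Q$, let $l_j(p)$ be the least $l\in\{1,\dots,n\}$ such that $(n-l,y)\in U_j$ for some $y$ with $|y-z|<\sqrt l$. The choice $l=n$, $y=x$ is admissible, so $l_j(p)$ is well defined and at most $2k$. The sets $D_j=\{p\in Q:l_j(p)>l_*\}$ are Borel and decrease in $j$. We will prove that
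\begin{equation}\label{eq:cover}
\mm(D_j)\le C\,\mm\big((\widehat U_{j+1}\setminus\widehat U_j)\cap{\bf B}((0,o),3\sqrt k)\big)
\end{equation}
with $C=C(d,M)$.

Fix $p=(n,z)\in D_j$, let $l=l_j(p)$, and take $y$ as in the definition of $l_j(p)$. Apply Lemma \ref{lem:supp} with $\eta=1/8$, starting point $y$, target $z$ and $\lceil l/2\rceil$ steps. Since $u$ is superparabolic, there is $y_1\in E$ with
$$|y_1-z|<\sqrt l/8,\qquad u(n-\lfloor l/2\rfloor,y_1)\le\gamma^j\eps/c_{1/8}.$$
Apply Lemma \ref{lem:abp} at this point, with $\lfloor l/(8b)^2\rfloor$ in place of $k$. We obtain $\Gamma\subset U_{j+1}$ with $\mm(\widehat\Gamma)\ge cl^{1+d/2}$, and every $(n',z')\in\widehat\Gamma$ satisfies
$$l/4\le n-n'\le l/2,\qquad|z'-z|<\sqrt l/4+1/2.$$
No such point belongs to $\widehat U_j$. Otherwise there would be $(n',y_2)\in U_j$ with $|y_2-z|<\sqrt l/4+1\le\sqrt{n-n'}$, contrary to the minimality of $l$. Consequently,
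$$\mm\big((\widehat U_{j+1}\setminus\widehat U_j)\cap{\bf B}(p,\sqrt l)\big)\ge\mm(\widehat\Gamma)\ge c\,\mm({\bf B}(p,5\sqrt l)).$$
The balls ${\bf B}(p,\sqrt{l_j(p)})$, $p\in D_j$, are contained in ${\bf B}((0,o),3\sqrt k)$. By Vitali's lemma they have a disjoint subfamily whose fivefold enlargements cover $D_j$. Summation over this subfamily gives \eqref{eq:cover}.

The sets $\widehat U_{j+1}\setminus\widehat U_j$ are disjoint. Summing \eqref{eq:cover} over $j<J$, we get $J\mm(D_J)\le C\mm(Q)$. Choose $J=J(d,M)$ so that $\mm(D_J)<\mm(Q)/2$. The same bound holds for the set $D_J'$ defined from $u'$. Hence there is a point $(n,z)\in Q\setminus(D_J\cup D_J')$.

For some $l\le l_*$ and $y_0\in E\cap B(z,\sqrt{l_*})$ we then have $u(n-l,y_0)\le\gamma^J\eps$. By Chebyshev's inequality, $\Pp_{y_0}(|X_l-y_0|\le\sqrt{2Ml_*})\ge1/2$. So there is $y\in E$ with
$$u(n,y)\le2\gamma^J\eps,\qquad|y-z|\le(1+\sqrt{2M})\sqrt{l_*}.$$
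The same argument for $u'$ provides $y'$.
\end{proof}

\subsection{A criterion in terms of the jumping kernel}

\begin{prop}\label{prop:C}
Under Assumption {\rm\ref{as:ell}}, each of the following implies {\rm(C)}.
\begin{itemize}
\item[{\rm(i)}] $E$ has full Lebesgue measure, and $N(x,\d z)\ge g(z)\,\d z$ for all $x\in E$, where $g\ge0$ and $\int g\,\d z>0$.
\item[{\rm(ii)}] $E=\Z^d$ and $\inf_xN(x,\{z\})>0$ for $z=\pm\be_1,\dots,\pm\be_d$.
\end{itemize}
\end{prop}

\begin{proof}
In case (ii) the total jump rates are at most $M$. Hence $P_1(x,\{y\})$ is bounded below for $|x-y|\le r_*$, and (C) follows.

In case (i) we may assume that $g$ vanishes on some ball $B(0,\eta)$ and that $\gamma=\int g\,\d z<\infty$. Let $\mu=\gamma^{-1}g\,\d z$. For a Borel set $B\subset E$ and $0\le t\le1$, let $u(t,x)=P_{1-t}(x,B)$, extended by zero to $x\notin E$. Define the operators
$$G_hv(t,x)=\frac1h\int_0^h\!\!\int v(t+s,x+z)\,\mu(\d z)\,\d s.$$
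Given $\eps>0$, choose $\rho\in(0,\eta/2)$ with $\|\mu-\delta_w*\mu\|\le\eps$ for $|w|\le\rho$. Let $x\in E$, $h\le\rho^2/(2M)$ and $t\le1-h$. By Doob's inequality, the exit time $\tau$ from $B(x,\rho)$ satisfies $\Pp_x(\tau>h)\ge1/2$. Up to time $\tau$, a jump of size at least $\eta$ can occur only at $\tau$ itself. Therefore
\begin{align*}
u(t,x)&=\Ee_x[u(t+\tau\wedge h,X_{\tau\wedge h})]
\ge\Ee_x\Big[\sum_{s\le\tau\wedge h}u(t+s,X_s){\bf1}_{\{|\Delta X_s|\ge\eta\}}\Big]\\
&\ge\gamma\int_0^h\Pp_x(\tau>s)\Big(\int u(t+s,x+z)\,\mu(\d z)-\eps\Big)^+\d s
\ge\frac{\gamma h}2\big(G_hu(t,x)-\eps\big).
\end{align*}
Thus $G_hu\le\eps+2u/(\gamma h)$ on $[0,1-h]\times E$. Since $\mu$ is absolutely continuous, this inequality can be iterated. At each step we choose the new $\eps$ small relative to the constants already obtained. So for every $k$ there are $h_1,\dots,h_k\le1/k$ and $C$, independent of $B$, such that $G=G_{h_k}\cdots G_{h_1}$ satisfies
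$$Gu(0,x)\le1/4+Cu(0,x),\quad x\in E.$$

By the central limit theorem in total variation for absolutely continuous laws, we can fix $k$ with $\|\mu^{*k}-\delta_w*\mu^{*k}\|\le1/4$ for $|w|\le r_*$. Let $u'$ correspond to $E\setminus B$. For $|x-y|\le r_*$ we have $Gu(0,x)+Gu'(0,y)\ge3/4$. Hence $P_1(x,B)+P_1(y,E\setminus B)\ge1/(4C)$, which is (C).
\end{proof}

\section{Laws of the iterated logarithm}\label{sec:3}

Put $\ell(t)=\log\log(t\vee e^e)$ and $\phi(t)=\sqrt{2t\ell(t)}$, and let
$${\cal L}=\limsup_{t\to\infty}\frac{|X_t|}{\phi(t)},\qquad T(r)=\sup_{x\in E}N(x,\{|z|>r\}).$$
We abbreviate $I_n=(2^n,2^{n+1}]$, $\ell_n=\ell(2^n)$ and $\phi_n=\phi(2^n)$. Note that $\phi(t)/\sqrt t$ is non-decreasing and $\phi(t)/t$ is decreasing. Thus, for a non-increasing function $\Theta\ge0$, any $c>0$ and any $q>1$, the quantities
\begin{equation}\label{eq:equiv}
\int^\infty\frac{r\Theta(r)}{\ell(r)}\,\d r,\qquad\int^\infty\Theta(c\phi(t))\,\d t,\qquad\sum_nq^n\Theta(c\phi(q^n))
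\end{equation}
converge or diverge together.

\subsection{Application: the constant in the LIL}

The next theorem requires no condition on the tails of $N$ beyond the second moment.

\begin{thm}\label{thm:const}
Let Assumption {\rm\ref{as:ell}} and {\rm(C)} hold. There is a constant $c_0\in(0,\infty]$ such that, for every $x\in E$, we have $\Pp_x({\cal L}=c_0)=1$ and
$$c_0=\sup\left\{c>0:\int_1^\infty\Pp_x\big(c\phi(t)<|X_t|<2c\phi(t)\big)\frac{\d t}t=\infty\right\}.$$
\end{thm}

The positivity of $c_0$ comes from the following lemma, in which Assumption \ref{as:ell} is not imposed.

\begin{lem}\label{lem:lower}
Let $X$ be conservative. Suppose that for some $A,R>0$ and some $\br$,
$$\inf_x\int_{\{|z|\le R\}}\langle\br,z\rangle^2N(x,\d z)\ge32A^2,\qquad2^n\sup_x\int_{\{|z|>A\phi_n\}}|z|\,N(x,\d z)=o(\phi_n).$$
Then ${\cal L}\ge A/4$, $\Pp_x$-a.s.\ for every $x\in E$.
\end{lem}

\begin{proof}
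Let $W$ be the part of $X^\br$ due to the jumps with $s\in I_n$ and $|z|\le A\phi_n$. Let $\tau$ be the first time that $|W|\ge A\phi_n$, and put $\theta=\ell_n/(2A\phi_n)$. Take $n$ so large that $R\le A\phi_n$ and $e^{\theta R}\le2$. The function $f(w)=\cosh\theta w$ is convex, and
$$f(w+y)-f(w)-f'(w)y\ge\theta^2y^2f(w)/4\quad\text{for }|y|\le R.$$
By It\^o's formula, $f(W_t)e^{-8A^2\theta^2(t-2^n)}$, stopped at $\tau$, is a bounded submartingale on $[2^n,2^{n+1}]$. Since $8A^2\theta^22^n=\ell_n$ and $|W_\tau|\le2A\phi_n$, it follows that
$$1\le e^{-\ell_n/2}+e^{\ell_n}\,\Pp_x(\tau\le2^{n+1}\mid\F_{2^n}).$$
So the last probability is at least $c/n$, and almost surely $\tau\le2^{n+1}$ for infinitely many $n$. For such $n$, either $X$ has a jump larger than $A\phi_n$ in $I_n$, or $X_t^\br-X_{2^n}^\br=W_t+o(\phi_n)$ uniformly on $I_n$. In both cases the oscillation of $X$ on $[2^n,2^{n+1}]$ is at least $(A-o(1))\phi_n$. As $\phi_{n+1}\le2\phi_n$, the lemma follows.
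\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:const}}]
By Theorem \ref{thm:01}, ${\cal L}$ is almost surely a constant $c_0$ independent of $x$. We have
\begin{equation}\label{eq:comp}
2^n\int_{\{|z|>A\phi_n\}}|z|\,N(y,\d z)\le\frac{M\phi_n}{2A\ell_n},\quad y\in E,\ A>0.
\end{equation}
So Lemma \ref{lem:lower} with $32A^2=\lambda_0$ gives $c_0>0$. Fix $x\in E$ and $c>0$, and set
$$G_t=\{y\in E:c\phi(t)<|y|<2c\phi(t)\},\qquad p(t)=P_t(x,G_t).$$

Suppose first that $\int_1^\infty p(t)\,\d t/t=\infty$. We show that $c_0\ge c$. Let $1\le s<t$ and $y\in G_s$. Averaging (H) over the second starting point with respect to $P_s(x,\cdot)$, we get
$$P_{t-s}(y,G_t)\le p(t)+C\big(\phi(s)/\sqrt{t-s}\big)^\alpha.$$
If $t\ge16s$, then $|y|\le c\phi(t)/2$, and Chebyshev's inequality also gives $P_{t-s}(y,G_t)\le C/\ell(s)$. We use the bound $1$ for $t\le16s$, the bound $C/\ell(s)$ for $16s<t\le16s\ell(s)$, and the displayed bound for larger $t$. This yields
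$$\int_s^RP_{t-s}(y,G_t)\frac{\d t}t\le C+\int_1^Rp(t)\frac{\d t}t,$$
with $C$ independent of $s$, $y$ and $R$. By the Markov property, $H_R=\int_1^R{\bf1}_{G_t}(X_t)\,\d t/t$ thus satisfies $\Ee_x[H_R^2]\le2\Ee_x[H_R](C+\Ee_x[H_R])$. Since $\Ee_x[H_R]\to\infty$, the Paley--Zygmund inequality shows that $\Pp_x(H_\infty=\infty)\ge1/8$. Hence $c_0\ge c$.

Suppose next that $c<c_0$. We show that the integral diverges. Choose $c'\in(c,c_0\wedge2c)$, and then $\eta>0$ with $c+\eta<c'/(1+\eta)$ and $c'+\eta<2c$. The stopping time $\sigma=\inf\{t\ge R:|X_t|>c'\phi(t)\}$ is finite a.s. Define the $\F_\sigma$-measurable time $\sigma'\ge\sigma$ by $c'\phi(\sigma')=|X_\sigma|$. For $t\in[\sigma',(1+\eta)\sigma']$ we have $X_t\in G_t$ unless $|X_t-X_\sigma|\ge\eta\phi(t)$. Given $\F_\sigma$, the latter event has probability at most $M/(2\eta^2\ell(R))$. Thus $\int_R^\infty p(t)\,\d t/t\ge\frac12\log(1+\eta)$ for all large $R$, as required.
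\end{proof}

\subsection{LIL under the optimal tail condition}

Condition (C) is not needed for the next theorem. Let $\beta(s)=\sqrt s/\ell(s)$, an increasing function, and define
$$V_t^\br=\int_0^t\!\!\int_{\{|z|\le\beta(s)\}}\langle\br,z\rangle^2N(X_s,\d z)\,\d s,$$
$$\lambda=\sup_{\br}\sup_{R>0}\inf_{x\in E}\int_{\{|z|\le R\}}\langle\br,z\rangle^2N(x,\d z),\qquad\Lambda=\sup_\br\sup_{x\in E}\int\langle\br,z\rangle^2N(x,\d z).$$

\begin{thm}\label{thm:lil}
Let Assumption {\rm\ref{as:ell}} and \eqref{eq:T} hold, and let $x\in E$.
\begin{enumerate}
\item[{\rm(1)}] For every $\br$, $\limsup_{t\to\infty}X_t^\br/\phi(V_t^\br)=1$, $\Pp_x$-a.s.
\item[{\rm(2)}] $\sqrt\lambda\le{\cal L}\le\sqrt\Lambda$, $\Pp_x$-a.s.
\item[{\rm(3)}] Suppose also that $\sup_y\int_{\{|z|>R\}}|z|^2N(y,\d z)\to0$ as $R\to\infty$. Then $V^\br$ may be replaced by $\langle X^\br\rangle$ in {\rm(1)}, and the truncation may be dropped in the definition of $\lambda$.
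\end{enumerate}
\end{thm}

\begin{proof}
Write $X^\br-X_0^\br=S+Z$, where $S$ is the part due to the jumps with $|z|\le\beta(s)$. Then $\langle S\rangle=V:=V^\br$, and $\lambda_0t-C\le V_t\le Mt$.

We first prove that $Z_t=o(\phi(t))$ a.s. Put
$$m_n=\frac{2^n}{\phi_n^3}\sup_y\int_{\{|z|\le\phi_n\}}|z|^3N(y,\d z),\qquad v_n=\frac{2^n}{\phi_n^2}\sup_y\int_{\{\beta(2^n)<|z|\le\phi_n\}}|z|^2N(y,\d z).$$
Splitting the first integral at the radii $\phi_j$, we find
$$m_n\le C2^{-n/2}+C\sum_{0\le j<n}2^{(j-n)/2}\,2^jT(\phi_j).$$
Hence $\sum m_n<\infty$ by \eqref{eq:equiv}. Moreover, $v_n\le M/\ell_n$ and $v_n\le\sqrt2\,\ell_n^{3/2}m_n$. These two bounds give $v_n^{5/2}\le Cm_n$, and so $\sum v_n^3<\infty$.

Fix $\eps\in(0,1)$, and let $n$ be large. Let $Z^n$ be the part of $X^\br$ due to the jumps with $s\in I_n$ and $\beta(s)<|z|\le\eps\phi_n$. By \eqref{eq:ben},
$$\Pp_x\Big(\sup_t|Z_t^n|\ge3\eps\phi_n\Big)\le2(v_n/\eps^2)^3.$$
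A jump larger than $\eps\phi_n$ occurs in $I_n$ with probability at most $2^nT(\eps\phi_n)$. Both bounds are summable, and the compensator of the latter jumps is $o(\phi_n)$ by \eqref{eq:comp}. So almost surely $\sup_{t\in I_n}|Z_t-Z_{2^n}|\le4\eps\phi_n$ for all large $n$. Since $\sum_{j\le n}\phi_j\le4\phi_n$ and $\eps$ is arbitrary, $Z_t=o(\phi(t))$.

To treat $S$ we use the following theorem of Stout \cite{St}. Let $(\zeta_n)$ be square integrable martingale differences with $s_n^2=\sum_{k\le n}\Ee[\zeta_k^2\mid\F_{k-1}]\to\infty$ a.s. Suppose that $|\zeta_n|\le K_ns_n/\sqrt{\ell(s_n^2)}$, where $K_n$ is $\F_{n-1}$-measurable and $K_n\to0$ a.s. Then $\limsup_n\sum_{k\le n}\zeta_k/\phi(s_n^2)=1$ a.s.

Let $\xi_n=S_n-S_{n-1}$. If $\beta(n)^2\ge M$ and $u\ge3$, then \eqref{eq:ben} gives
\begin{equation}\label{eq:unit}
\Pp_x\Big(\sup_{n-1\le t\le n}|S_t-S_{n-1}|\ge u\beta(n)\,\Big|\,\F_{n-1}\Big)\le2M^3\beta(n)^{-6}(e/u)^u.
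\end{equation}
Hence $\Ee_x[\xi_n^2{\bf1}_{\{|\xi_n|>3\beta(n)\}}\mid\F_{n-1}]\le C\beta(n)^{-4}$, which is summable. Let $\zeta_n$ be $\xi_n{\bf1}_{\{|\xi_n|\le3\beta(n)\}}$ minus its conditional mean given $\F_{n-1}$. Then almost surely $\sum|\xi_n-\zeta_n|<\infty$ and
$$s_n^2=\sum_{k\le n}\Ee_x[V_k-V_{k-1}\mid\F_{k-1}]+O(1)=V_n+o(n).$$
The last equality is the strong law for bounded martingale differences. As $|\zeta_n|\le6\beta(n)$, Stout's theorem applies with $K_n=O(\ell(n)^{-1/2})$, and $\limsup_nS_n/\phi(V_n)=1$. By \eqref{eq:unit} and the Borel--Cantelli lemma, the oscillation of $S$ between integer times is negligible. This proves (1).

For all $\br$ and $R$ we have $\liminf_tV_t^\br/t\ge\inf_y\int_{\{|z|\le R\}}\langle\br,z\rangle^2N(y,\d z)$, so (1) gives the lower bound in (2). For the upper bound, take finitely many unit vectors $\br_i$ with $|y|\le(1+\eps)\max_i\langle\br_i,y\rangle$ for all $y$, and use (1) and $V_t^{\br_i}\le\Lambda t$. Finally, under the hypothesis of (3), $\langle X^\br\rangle_t-V_t^\br=o(t)$, and the truncated integrals in the definition of $\lambda$ converge uniformly as $R\to\infty$.
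\end{proof}

\begin{rem}
If $N(x,\cdot)\le\nu_2$ and $\int|z|^2\nu_2(\d z)<\infty$, then $\int^\infty rT(r)\,\d r<\infty$ and the hypothesis of (3) holds. Hence Theorem \ref{thm:lil} contains \cite[Theorems 2.6 and 3.3(2)]{SW}. In \cite[Proposition 2.9 and Theorem 3.3(2)]{SW} the lower bound $\nu_1$ is non-zero and absolutely continuous. By Proposition \ref{prop:C}, Theorems \ref{thm:01} and \ref{thm:const} therefore apply to those processes with no further assumption.
\end{rem}

Under Assumption \ref{as:ell} we always have $T(r)\le M/r^2$. The next theorem shows that, among tail bounds of this order, the test \eqref{eq:T} is exact.

\begin{thm}\label{thm:sharp}
Let $\Theta:[1,\infty)\to[0,\infty)$ be non-increasing, with $r^2\Theta(r)$ bounded and $\int_1^\infty r\Theta(r)/\ell(r)\,\d r=\infty$. Then there is a Feller process on $\R^d$ which satisfies Assumptions {\rm\ref{as:gen}} and {\rm\ref{as:ell}}, condition {\rm(C)}, and $T\le\Theta$ on $[1,\infty)$, and for which $\Pp_x({\cal L}=\infty)=1$ for all $x$. If $d\ge2$, it is symmetric with respect to the Lebesgue measure.
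\end{thm}

\begin{proof}
By \eqref{eq:equiv}, we can choose $1\le A_n\uparrow\infty$ so slowly that $r_n=A_n\phi(4^n)$ satisfies $\sum4^n\Theta(r_n)=\infty$. Let $\chi_n:\R\to[0,1/3]$ be continuous, equal to $1/3$ on $[2^n,2^{n+1}]$, and zero outside $(2^{n-1},2^{n+2})$. Then $\sum\chi_n\le1$. Let $\nu_0$ be the uniform distribution on $B(0,1)$, and put
$$N(x,\cdot)=\nu_0+\frac12\sum_{n\ge1}\chi_n(\langle x,\be_d\rangle)\,\Theta(r_n)\,(\delta_{r_n\be_1}+\delta_{-r_n\be_1}).$$
Since $\sum\Theta(r_n)<\infty$, $L$ is a bounded operator on the continuous functions vanishing at infinity, and it generates a Feller process. If $d\ge2$, the long jumps do not change $\langle x,\be_d\rangle$, so $L$ is symmetric. Assumption \ref{as:ell} and $T\le\Theta$ are immediate, and (C) follows from Proposition \ref{prop:C}.

Lemma \ref{lem:supp} holds for every $\eta$, so it remains valid, with other constants, without the normalization \eqref{eq:norm}. Apply it at time $\lfloor t\rfloor$ with $\eta=1/8$ and $y=3\cdot2^{n-1}\be_d$, and apply Chebyshev's inequality to $X_t-X_{\lfloor t\rfloor}$. For large $n$ this gives
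$$\Pp_x(2^n\le\langle X_t,\be_d\rangle\le2^{n+1})\ge c,\quad4^n\le t\le4^{n+1}.$$
Thus the variables $W_n=4^{-n}\int_{4^n}^{4^{n+1}}\chi_n(\langle X_t,\be_d\rangle)\,\d t$ take values in $[0,1]$ and have mean at least $c$ for large $n$. Any weighted average of such variables exceeds $c/2$ with probability at least $c/2$. Hence $\sum4^n\Theta(r_n)W_n=\infty$ with positive probability.

On this event, by L\'evy's Borel--Cantelli lemma, there are infinitely many $n$ for which a jump of size $r_n$ occurs at some time $t\in(4^n,4^{n+1}]$. Since $r_n\ge A_n\phi(t)/4$ for such $t$, we get $\Pp_x({\cal L}=\infty)>0$. By Theorem \ref{thm:01}, this probability is $1$.
\end{proof}

It is suggested in \cite[Section 1]{SW} that the second moment is necessary for the LIL. We confirm this for uniformly comparable kernels. For symmetric processes with jumping densities satisfying scaling conditions, see \cite{BKKL}.

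\begin{prop}
Let $X$ be conservative, and suppose that $c\nu\le N(x,\cdot)\le\nu$ for all $x\in E$, where $c>0$ and $\int|z|^2\nu(\d z)=\infty$. Then $\Pp_x({\cal L}=\infty)=1$ for all $x\in E$.
\end{prop}

\begin{proof}
Let $A\ge1$. It suffices to show that ${\cal L}\ge A/4$ a.s. If \eqref{eq:T} fails, then $\int^\infty N(X_t,\{|z|>A\phi(t)\})\,\d t=\infty$ by \eqref{eq:equiv}. Hence $|\Delta X_t|>A\phi(t)$ for arbitrarily large $t$, and ${\cal L}\ge A/2$. If \eqref{eq:T} holds, then
$$2^n\sup_x\int_{\{|z|>\phi_n\}}|z|\,N(x,\d z)\le2^n\sum_{j\ge n}\phi_{j+1}T(\phi_j)\le2\phi_n\sum_{j\ge n}2^jT(\phi_j)=o(\phi_n).$$
Since $\int\langle\be_i,z\rangle^2\nu(\d z)=\infty$ for some $i$, Lemma \ref{lem:lower} applies with $\br=\be_i$ and a large $R$.
\end{proof}

\subsection{Examples}

The first example shows that the question of \cite[Remark 2.7]{SW} has a negative answer if (C) is simply omitted.

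\begin{exam}
Let $\nu_1=\frac12\sum_{i=1}^d(\delta_{\be_i}+\delta_{-\be_i})$ and, with $s=\langle x,\be_1\rangle$,
$$N(x,\cdot)=(2+\sin2\pi s)\,\nu_1+(\cos2\pi s)^2\,(\delta_{\be_1/4}+\delta_{-\be_1/4}).$$
The generator is bounded and has smooth coefficients. The associated Feller process satisfies all the hypotheses of \cite[Theorem 2.6]{SW}, with $\nu_2=3\nu_1+\delta_{\be_1/4}+\delta_{-\be_1/4}$. Started at the origin, it stays in $\Z^d$ for an exponential time. It then enters $\Z^d+\be_1/4$ or $\Z^d-\be_1/4$ with equal probability. From then on it is a simple random walk with covariance matrix $3I$ or $I$ per unit time, respectively. Hence
$$\Pp_0({\cal L}=\sqrt3)=\Pp_0({\cal L}=1)=1/2.$$
\end{exam}

\begin{exam}
Let $\nu_0$ be the uniform distribution on $B(0,1)$. Let $\sigma:\R^d\to\R^d$ be any Borel map such that the range of $|\sigma|$ is $[1,\infty)$, and set
$$N(x,\cdot)=\nu_0+\frac12\Theta(|\sigma(x)|)(\delta_{\sigma(x)}+\delta_{-\sigma(x)}),\qquad\Theta(r)=\frac1{r^2\ell(r)\log(e+r)}.$$
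Then $T=\Theta$ on $[1,\infty)$ and $\int^\infty rT(r)\,\d r=\infty$. So not even the tails of $N$ are dominated by those of a measure with finite second moment. Nevertheless \eqref{eq:T} holds, and Theorems \ref{thm:01}, \ref{thm:const} and \ref{thm:lil}(1)--(3) all apply. In particular, ${\cal L}$ is a finite positive constant.
\end{exam}

\begin{exam}
Let $h\ge1$ be non-decreasing. Under Assumption \ref{as:ell}, the moment condition $\sup_x\int|z|^2h(|z|)\,N(x,\d z)<\infty$ guarantees ${\cal L}<\infty$ if and only if
$$\int^\infty\frac{\d r}{r\,h(r)\log\log r}<\infty.$$
Sufficiency follows from Theorem \ref{thm:lil} and Markov's inequality. For necessity, take the kernel in the proof of Theorem \ref{thm:sharp} with $\Theta(r)=1/(r^2h(r))$; it satisfies the moment condition. Thus even a uniformly bounded moment of order $|z|^2\log(e+|z|)$ does not imply the LIL.
\end{exam}

\begin{thebibliography}{99}\small
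\bibitem{ABP} \'A. Arroyo, P. Blanc and M. Parviainen, H\"older regularity for stochastic processes with bounded and measurable increments, arXiv:2109.01027.
\bibitem{BKKL} J. Bae, J. Kang, P. Kim and J. Lee, Heat kernel estimates for symmetric jump processes with mixed polynomial growths, arXiv:1804.06918.
\bibitem{CM} Z.-Q. Chen and X. Meng, Harnack inequalities and H\"older regularities for non-local operators with diffusive components, arXiv:2612.12972.
\bibitem{CKL} S. Cho, P. Kim and J. Lee, General law of iterated logarithm for Markov processes: limsup law, arXiv:2102.01917.
\bibitem{JS} J. Jacod and A. N. Shiryaev, {\it Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.
\bibitem{Ke} H. Kesten, The limit points of a normalized random walk, {\it Ann. Math. Statist.} {\bf41} (1970), 1173--1205.
\bibitem{KKW} P. Kim, T. Kumagai and J. Wang, Laws of the iterated logarithm for symmetric jump processes, arXiv:1504.06210.
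\bibitem{KS} N. V. Krylov and M. V. Safonov, A property of the solutions of parabolic equations with measurable coefficients, {\it Izv. Akad. Nauk SSSR Ser. Mat.} {\bf44} (1980), 161--175.
\bibitem{Ku} F. K\"uhn, Existence and estimates of moments for L\'evy-type processes, arXiv:1507.07907.
\bibitem{KT} H.-J. Kuo and N. S. Trudinger, Evolving monotone difference operators on general space-time meshes, {\it Duke Math. J.} {\bf91} (1998), 587--607.
\bibitem{La} G. F. Lawler, Estimates for differences and Harnack inequality for difference operators coming from random walks with symmetric, spatially inhomogeneous, increments, {\it Proc. London Math. Soc.} {\bf63} (1991), 552--568.
\bibitem{Sa} O. Savin, Small perturbation solutions for elliptic equations, {\it Comm. Partial Differential Equations} {\bf32} (2007), 557--578.
\bibitem{ScW} R. L. Schilling and J. Wang, On the coupling property of L\'evy processes, arXiv:1006.5288.
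\bibitem{SW} Y. Shiozawa and J. Wang, Martingale nature and laws of the iterated logarithm for Markov processes of pure-jump type, arXiv:1912.04534.
\bibitem{St} W. F. Stout, A martingale analogue of Kolmogorov's law of the iterated logarithm, {\it Z. Wahrsch. Verw. Gebiete} {\bf15} (1970), 279--290.
\bibitem{Wa} Y. Wang, Small perturbation solutions for parabolic equations, {\it Indiana Univ. Math. J.} {\bf62} (2013), 671--697.
\bibitem{Z} L.-X. Zhang, On the law of the iterated logarithm under the sub-linear expectations, arXiv:2103.01390.
\bibitem{ZS} L.-X. Zhang and Y. Song, Limit laws of the iterated logarithm under sub-linear expectations, arXiv:2608.30848.
\end{thebibliography}
\end{document}
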